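\documentclass{article}
\usepackage[centering,includeheadfoot,margin=2.5cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{convention}{Convention}
\newtheorem{remark}{Remark}
\newtheorem{defin}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\smax}{\sigma_{\mathrm{max}}}

\begin{document}

\title{A short proof of flocking in the Cucker-Smale model\\ with noise and delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cucker-Smale model with multiplicative noise and reaction delay is
revisited, and a short proof of the flocking theorem of Erban, Ha\v{s}kovec
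and Sun is given. The proof uses the kinetic energy alone. The alignment force
is known one delay period before it acts, so it is uncorrelated with the noise
of that period, and this closes the energy estimate without a Lyapunov
functional with memory. The resulting flocking condition is
$\smax^2<2\lambda(1-\lambda\tau)$, where $\lambda$ is the coupling strength,
$\smax$ the largest noise intensity and $\tau$ the delay. It is less
restrictive than the original one and requires no continuity of the
communication rates in time. As a byproduct, almost sure alignment of
velocities is obtained for long-range, distance-dependent rates.
\end{abstract}

\textbf{Keywords:} Cucker-Smale system, flocking, noise, delay, energy
inequality.

\section{Introduction}\label{sec:Intro}
Birds in a flock or robots in a swarm can agree on a common velocity even
though each of them observes the others imprecisely and reacts late. It is
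natural to ask how much noise and how much delay such an agreement tolerates.
Erban, Ha\v{s}kovec and Sun~\cite{EHS} studied this question for $N\geq 2$
agents whose positions $x_i$ and velocities $v_i$ obey the It\^{o} equations
\begin{align}
\dd x_i &= v_i \dd t, \label{CSx}\\
\dd v_i &= \frac{\lambda}{N}\sum_{j=1}^N \widetilde\psi_{ij}\,
(\widetilde v_j-\widetilde v_i)\dd t
+\frac{\sigma_i}{N}\sum_{j=1}^N \widetilde\psi_{ij}\,
(\widetilde v_j-\widetilde v_i)\dd B_i^t. \label{CSv}
\end{align}
Here a tilde denotes evaluation at time $t-\tau$, with delay $\tau\geq0$. The
coupling strength $\lambda>0$ and the noise intensities $\sigma_i\in\R$ are
constants, $\psi_{ij}$ are the communication rates, and $B_i^t$ are
independent Brownian motions.

The case $\tau=0$, $\sigma_i=0$, with
\begin{equation}\label{commRate}
\psi_{ij}=\psi(|x_i-x_j|),\qquad \psi(s)=(1+s^2)^{-\beta},\qquad\beta\geq0,
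\end{equation}
is the model of Cucker and Smale~\cite{CS}. Its kinetic energy is
nonincreasing, a property that both noise and delay destroy. The main theorem
of~\cite{EHS} shows that flocking survives for $\max_i\sigma_i^2<\lambda$ and
small $\tau$, provided that the rates are Lipschitz in time and their Laplacian
has a uniform spectral gap. The proof goes through a micro-macro decomposition,
a Lyapunov functional with two memory integrals, a mean square estimate of the
velocity increment over one delay period, and the tuning of three auxiliary
constants.

Functionals with memory are also the usual tool for related problems. They
were applied to deterministic delayed flocking in~\cite{PT,CHP} and to delayed
geometric Brownian motion in~\cite{Haskovec}. Kolmanovskii and
Shaikhet~\cite{KS,Shaikhet} construct them systematically, in particular by
rewriting the equation in neutral form. For consensus on a fixed undirected
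graph, Zong, Li and Zhang~\cite{ZLZ} used a degenerate Lyapunov functional to
obtain a condition which, like ours, is linear in the delay and in the noise
variance. The closest recent work is that of Ha, Wang, Wu and
Zeng~\cite{HWWZ}, who prove flocking with a polynomial rate
for~\eqref{CSx}--\eqref{commRate} when $\beta<1/2$ and the noise and delay are
small. Their first step is a decay estimate for the velocity fluctuations plus
a weighted memory integral. That estimate already measures the dissipation at
the delayed time and does without the Lipschitz assumption, two features shared
by the argument below.

In this paper we prove the theorem of~\cite{EHS}, in a stronger form, directly
from the energy balance. The force acting at time $t$ is determined at time
$t-\tau$. When it is multiplied by the velocity increment over $[t-\tau,t]$,
the stochastic part of the increment therefore drops out in expectation. What
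remains is quadratic in the force and is absorbed by the dissipation. None of
the four steps listed above is needed. The vanishing of such cross terms is an
elementary martingale fact that has been used before in stability theory, see
for instance~\cite{SPWZ}, and it is related to the neutral form of~\cite{KS},
as we explain in Section~\ref{subsec:GBM}. Our contribution is to observe that
it reduces the whole theorem, with random and time-dependent rates, to one
energy inequality.

Section~\ref{sec:Model} fixes the setting and the notion of flocking. The main
result is stated in Section~\ref{sec:Flocking}, and its complete proof occupies
Sections~\ref{subsec:energy} and~\ref{subsec:proof}. Two applications follow in
Sections~\ref{subsec:GBM} and~\ref{subsec:CS}, and we close with a brief
discussion.

\section{The stochastic model with delay}\label{sec:Model}
We work on a probability space with a filtration $(\F_t)_{t\geq0}$ satisfying
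the usual conditions, and put $\F_t:=\F_0$ for $t<0$. The process
$(B_1^t,\dots,B_N^t)$ is a standard $(\F_t)$-Brownian motion. As in~\cite{EHS},
the rates are given adapted (progressively measurable) processes, so
that~\eqref{CSv} can be studied on its own. We assume that, almost surely,
\begin{equation}\label{bound}
0\leq\psi_{ij}(t)=\psi_{ji}(t)\leq1
\qquad\mbox{for } t\geq-\tau,\quad i,j=1,2,\dots,N.
\end{equation}

\begin{convention}
Following {\rm\cite{EHS}}, we take the velocities to be scalar; in higher
dimensions the noise acts componentwise and the results apply to each
component. We write $\bv=(v_1,\dots,v_N)\in\R^N$ and $\smax:=\max_i|\sigma_i|$,
and $|\cdot|$ is the Euclidean norm. An omitted time argument is $t$.
\end{convention}

The initial datum is deterministic and constant,
\begin{equation}\label{IC}
\bv(t)\equiv\bv^0\qquad\mbox{for } t\in[-\tau,0].
\end{equation}
Equation~\eqref{CSv} is linear with bounded coefficients. By the standard
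theory~\cite{Mao} it has a unique continuous adapted solution, and
$\E\big[\sup_{t\leq T}|\bv(t)|^p\big]<\infty$ for all finite $T$ and $p\geq2$.
Hence all It\^{o} integrals below are square integrable martingales on bounded
time intervals. The second moments that we differentiate are locally absolutely
continuous, and formulas for their derivatives hold for almost every $t$.

\begin{defin}[\cite{EHS}]\label{def:flocking}
Asymptotic flocking takes place in~\eqref{CSv} if
$\E[v_i(t)]-\E[v_j(t)]\to0$ as $t\to\infty$, for all $i,j$ and every initial
datum~\eqref{IC}.
\end{defin}

\section{Explicit condition for flocking}\label{sec:Flocking}
Let $\A=\A(t)$ be the Laplacian matrix of the rates, with
$\A_{ij}=-\psi_{ij}$ for $i\neq j$ and $\A_{ii}=\sum_{j\neq i}\psi_{ij}$. It is
symmetric, it annihilates $\mathbf{e}:=(1,\dots,1)$, and
\begin{equation}\label{form}
\bu\cdot\A\bu=\sum_{i<j}\psi_{ij}\,(u_i-u_j)^2\geq0
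\qquad\mbox{for } \bu\in\R^N.
\end{equation}
The structural assumption of~\cite{EHS} concerns its second smallest eigenvalue
$\mu_2$, the Fiedler number: for some constant $\ell>0$, almost surely,
\begin{equation}\label{Fiedler}
\mu_2(t)\geq\ell\qquad\mbox{for } t>0.
\end{equation}

\begin{theorem}\label{thm:flocking}
Assume~\eqref{bound}, \eqref{Fiedler} and $\smax^2<2\lambda$, and let
\begin{equation}\label{cond}
0\leq\tau<\tau_c:=\frac{2\lambda-\smax^2}{2\lambda^2}.
\end{equation}
Then the solution of~\eqref{CSv}, \eqref{IC} satisfies
\[
\lim_{t\to\infty}\E\big[|v_i(t)-v_j(t)|^2\big]=0
\qquad\mbox{for all } i,j=1,2,\dots,N.
\]
In particular, asymptotic flocking takes place.
\end{theorem}

\begin{remark}\label{rem:compare}
This contains both parts of the main theorem of {\rm\cite{EHS}} (Theorem~2 of
the arXiv version). That theorem assumes in addition that $\psi_{ij}>0$,
$\smax^2<\lambda$ and $\|\A(t)-\A(t-\tau)\|_F\leq L\tau$ in the Frobenius norm.
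Its first part asserts flocking below some positive critical delay that depends
only on $\lambda$, $\smax$, $L$ and $\ell$. Formula~\eqref{cond} provides one,
which is independent of $L$ and $\ell$ as well as of $N$. Its second part
asserts flocking for constant $\A$ whenever $\tau$ is smaller than
\[
\frac{1}{\lambda^2}\left(-\smax^2+
\sqrt{\smax^4+\tfrac1{12}(\lambda-\smax^2)^2}\right).
\]
Since $\sqrt{a^2+b^2}\leq a+b$ for $a,b\geq0$, this number is at most
$(\lambda-\smax^2)/(\sqrt{12}\,\lambda^2)\leq\tau_c/\sqrt{12}$.
\end{remark}

\subsection{Energy inequality}\label{subsec:energy}
For $t\geq0$ we define the force (up to the factor $-\lambda$) and the
dissipation by
\[
\bff(t):=\frac1N\,\widetilde\A\widetilde\bv,
\qquad\qquad D(t):=\E[\widetilde\bv\cdot\bff],
\]
and we set both to zero for $t<0$. Then~\eqref{CSv} reads
\begin{equation}\label{CSf}
\dd v_i=-\lambda f_i\dd t+\sigma_i f_i\dd B_i^t.
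\end{equation}
By~\eqref{bound} and~\eqref{form},
$0\leq\bu\cdot\A\bu\leq\sum_{i<j}(u_i-u_j)^2\leq N|\bu|^2$. The eigenvalues of
the symmetric matrix $\A/N$ thus lie in $[0,1]$, so that $(\A/N)^2\leq\A/N$ and
\begin{equation}\label{fD}
\E\big[|\bff(t)|^2\big]\leq D(t).
\end{equation}

\begin{lemma}\label{lem:energy}
Assume~\eqref{bound}. Then for every $T\geq0$,
\begin{equation}\label{energy}
\E\big[|\bv(T)|^2\big]
+\big(2\lambda-2\lambda^2\tau-\smax^2\big)\int_0^T D(t)\dd t\;\leq\;|\bv^0|^2.
\end{equation}
\end{lemma}

\begin{proof}
The It\^{o} formula and~\eqref{fD} give
\begin{equation}\label{Ito}
\E\big[|\bv(T)|^2\big]\leq|\bv^0|^2
-2\lambda\int_0^T\E[\bv\cdot\bff]\dd t+\smax^2\int_0^T D\dd t.
\end{equation}
By~\eqref{CSf} and~\eqref{IC}, we have for all $t\geq0$
\[
v_i=\widetilde v_i-\lambda\int_{t-\tau}^t f_i(s)\dd s
+\sigma_i\int_{t-\tau}^t f_i(s)\dd B_i^s.
\]
We multiply by $f_i(t)$, sum over $i$ and take expectations. The last term
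contributes nothing, because $f_i(t)$ is $\F_{t-\tau}$-measurable and the
It\^{o} integral has zero conditional mean given $\F_{t-\tau}$. Therefore,
using~\eqref{fD} again,
\begin{equation}\label{key}
\E[\bv\cdot\bff]
=D(t)-\lambda\int_{t-\tau}^t\E[\bff(s)\cdot\bff(t)]\dd s
\;\geq\;D(t)-\frac{\lambda}{2}\int_{t-\tau}^t\big(D(s)+D(t)\big)\dd s.
\end{equation}
Since $\int_0^T\!\int_{t-\tau}^tD(s)\dd s\dd t\leq\tau\int_0^TD\dd t$, it
follows that
$\int_0^T\E[\bv\cdot\bff]\dd t\geq(1-\lambda\tau)\int_0^TD\dd t$.
Inserting this into~\eqref{Ito} yields~\eqref{energy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flocking}}\label{subsec:proof}
Under~\eqref{cond} the coefficient of the integral in~\eqref{energy} is
positive, so $D$ is integrable on $(0,\infty)$. Fix $i\neq j$ and put
$h(t):=\E[(v_i-v_j)^2]$. If $\bv^\perp$ is the component of $\bv$ orthogonal to
$\mathbf{e}$, then~\eqref{Fiedler} gives
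\[
(v_i-v_j)^2\leq2\,|\bv^\perp|^2\leq\frac{2}{\ell}\,\bv\cdot\A\bv.
\]
Hence $h(t)\leq(2N/\ell)\,D(t+\tau)$, and $h$ is integrable. So is $h'$, since
by the It\^{o} formula and~\eqref{fD},
\[
|h'|=\Big|\E\big[-2\lambda(v_i-v_j)(f_i-f_j)
+\sigma_i^2f_i^2+\sigma_j^2f_j^2\big]\Big|
\leq\lambda h+(2\lambda+\smax^2)\,D.
\]
Thus $h$ has a limit at infinity, which must be zero. Finally,
$|\E[v_i]-\E[v_j]|\leq\sqrt{h}\to0$. \qed

\begin{remark}
The data on $[-\tau,0)$ do not matter. Suppose that the rates are only bounded
there, that~\eqref{bound} holds for $t\geq0$, and that the initial datum is any
deterministic continuous function. Redefine $D:=\E[|\bff|^2]$ on $[0,\tau)$.
Then~\eqref{fD} holds for all $t$ and~\eqref{key} for $t\geq\tau$. Integrating
from $\tau$ instead of $0$, we obtain~\eqref{energy} with $\int_\tau^TD\dd t$
on the left and the finite constant
$\E[|\bv(\tau)|^2]+\lambda^2\tau\int_0^\tau D\dd t$ on the right. The rest of
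the proof is unchanged.
\end{remark}

\begin{remark}\label{rem:sharp}
For mean square convergence, the bound $2\lambda$ on $\smax^2$ cannot be
replaced by a larger one independent of $N$. Indeed, for $\tau=0$,
$\psi_{ij}\equiv1$ and $\sigma_i\equiv\sigma$ we have $\bff=\bv^\perp$, and the
It\^{o} formula gives
\[
\frac{\mathrm{d}}{\mathrm{d}t}\,\E\big[|\bv^\perp|^2\big]
=\Big(\frac{N-1}{N}\,\sigma^2-2\lambda\Big)\,\E\big[|\bv^\perp|^2\big].
\]
\end{remark}

\subsection{Application to delayed geometric Brownian motion}\label{subsec:GBM}
The scalar equation
$\dd w=-\lambda\widetilde w\dd t+\sigma\widetilde w\dd B^t$, with a constant
initial datum, has the form~\eqref{CSf} with $f=\widetilde w$ and
$D=\E[\widetilde w^2]$. The proof above, with $h=\E[w^2]$, shows that
$\E[w^2]\to0$ whenever
\begin{equation}\label{condGBM}
\sigma^2<2\lambda(1-\lambda\tau).
\end{equation}
This includes Lemma~4 of~\cite{EHS}, where the bound on the delay is at most
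$(2\lambda-\sigma^2)/(2\sqrt2\,\lambda^2)$.

The scalar condition~\eqref{condGBM} is not new. It is what the method
of~\cite{KS,Shaikhet} produces from a functional consisting of the square of
$w(t)-\lambda\int_{t-\tau}^tw(s)\dd s$ and suitable memory terms. That
auxiliary variable equals $\E[w(t+\tau)\,|\,\F_t]$, which explains why the
conditioning in~\eqref{key} leads to the same constant.

\subsection{Application to distance-dependent rates}\label{subsec:CS}
Lemma~\ref{lem:energy} does not use~\eqref{Fiedler}, so it also applies to the
coupled system~\eqref{CSx}--\eqref{CSv}, in any space dimension.

\begin{corollary}\label{cor:CS}
Let $\psi_{ij}=\psi(|x_i-x_j|)$, where $\psi:[0,\infty)\to[0,1]$ is
nonincreasing and $\int_0^\infty\psi(s)\dd s=\infty$, and assume~\eqref{cond}.
Then for every solution of~\eqref{CSx}--\eqref{CSv}, \eqref{IC} with
deterministic continuous initial positions, $v_i-v_j\to0$ almost surely and
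$\E[|v_i-v_j|]\to0$ for all $i,j$.
\end{corollary}

\begin{proof}
Along a solution the rates are adapted and satisfy~\eqref{bound}. Let $\bv$ be
any one spatial component of the velocities. By Lemma~\ref{lem:energy}, $D$ is
integrable and $\E[|\bv|^2]$ is bounded. The Cauchy-Schwarz inequality and the
It\^{o} isometry give
\[
\E\big[|\bv-\widetilde\bv|^2\big]
\leq2(\lambda^2\tau+\smax^2)\int_{t-\tau}^tD(s)\dd s,
\]
which is integrable in $t$. As $\widetilde\bv\cdot\bff\geq0$, we have
$\E[|\bv\cdot\bff|]\leq\frac32D+\frac12\E[|\bv-\widetilde\bv|^2]$. The drift
$-2\lambda\,\bv\cdot\bff+\sum_i\sigma_i^2f_i^2$ of $|\bv|^2$ is therefore
almost surely absolutely integrable on $(0,\infty)$. Since $|\bv|^2\geq0$,
almost every path of its martingale part is bounded below. A continuous local
martingale has a finite limit almost surely on the event that it is bounded
below~\cite[Chapter~V, Proposition~1.8]{RY}, so $|\bv|^2$ converges almost
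surely. The same is true of $\mathbf{e}\cdot\bv$, which is an $L^2$-bounded
martingale because $\mathbf{e}\cdot\bff=0$ and $D$ is integrable. Consequently,
\[
Q(t):=\sum_{i<j}(v_i-v_j)^2=N|\bv|^2-(\mathbf{e}\cdot\bv)^2
\]
has an almost sure limit.

All components of the velocities are now known to be bounded along almost every
path. Hence $|x_i-x_j|\leq C(1+t)$ for all $i,j$, with a random constant
$0<C<\infty$. By~\eqref{form},
\[
\int_0^\infty\psi\big(C(1+t)\big)\,Q(t)\dd t
\leq\int_0^\infty\bv\cdot\A\bv\dd t,
\]
and the right-hand side has the finite expectation $N\int_\tau^\infty D\dd t$.
Since $\psi$ is not integrable, the limit of $Q$ is zero almost surely.
Boundedness in $L^2$ then gives convergence in $L^1$.
\end{proof}

For the rates~\eqref{commRate}, Corollary~\ref{cor:CS} covers
$0\leq\beta\leq1/2$, including the critical exponent, in the explicit
range~\eqref{cond}. For $\beta<1/2$ and sufficiently small noise and delay, the
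results of~\cite{HWWZ} are stronger: they also give a rate of convergence and
bounded relative positions.

\section{Discussion}
We have derived the flocking theorem of~\cite{EHS} from the energy
inequality~\eqref{energy}. Each term of its coefficient has a direct meaning.
Per unit of dissipation, alignment removes the amount $2\lambda$ of energy,
while the delay returns at most $2\lambda^2\tau$ and the noise at most
$\smax^2$. No product of delay and noise appears, owing to the cancellation
in~\eqref{key}. The spectral gap is used only afterwards, to pass from finite
total dissipation to alignment.

Two questions are not settled here. Condition~\eqref{cond} is sharp at $\tau=0$
in the sense of Remark~\ref{rem:sharp}, but we do not know the best condition
for positive delays and time-dependent rates. We also do not know whether the
relative positions in Corollary~\ref{cor:CS} stay bounded throughout the
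range~\eqref{cond}.

\end{document}
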